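\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\FFF}{\mathfrak{F}}
\newcommand{\OP}{\widetilde{\mathcal{OP}}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\stair}{\mathrm{st}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hilb}{\mathrm{Hilb}}

\begin{document}

\title[Superspace coinvariants via point loci]
{Superspace coinvariants for wreath products via point loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

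\begin{abstract}
Let $G = \ZZ_r \wr \symm_n$ act on the ring $\Omega$ of polynomial differential forms on $\CC^n$, with coinvariant ring $SR_{n,r}$. Bhattacharya and Rhoades proved that the Sagan--Swanson monomials are a basis of $SR_{n,r}$, found the $G$-module structure in each exterior degree, and established an Operator Theorem for the inverse system. We give short proofs of these three results for all $r \geq 1$, without assuming the case of the symmetric group. An elementary induction shows that the monomials span. Evaluating forms on a finite $G$-stable set of points then gives linear independence and the module structure together. The same argument proves a conjecture of Bhattacharya and Rhoades on a second quotient of superspace.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Let $S := \CC[x_1,\dots,x_n]$ and let $\Omega := S \otimes \wedge\{\theta_1,\dots,\theta_n\}$ be {\em superspace}, the algebra of polynomial differential forms on $\CC^n$. Degree in the $x$'s is called {\em bosonic} and degree in the $\theta$'s is called {\em fermionic}. Fix $r \geq 1$ and let $G := \ZZ_r \wr \symm_n$ be the group of monomial matrices with $r$th roots of unity as nonzero entries. The $G$-invariants in $\Omega$ without constant term generate an ideal $SI_{n,r}$, and the bigraded $G$-module
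\[
SR_{n,r} := \Omega/SI_{n,r}
\]
is the {\em superspace coinvariant ring} of $G$.

For $r=1$, Rhoades and Wilson \cite{RW} found the Hilbert series and inverse system of this ring. Angarone, Commins, Karn, Murai, and Rhoades \cite{ACKMR} combined that work with Solomon--Terao algebras of free arrangements to obtain a monomial basis, and Murai, Rhoades, and Wilson \cite{MRW} then found the module structure. Bhattacharya \cite{Bhattacharya} obtained the Hilbert series and inverse system for $r=2$. For general $r$, Bhattacharya and Rhoades \cite{BR} proved the following three theorems, each of which receives a new proof here.

\begin{itemize}
\item The set $\AAA_{n,r}$ of monomials proposed by Sagan and Swanson \cite{SS} is a basis of $SR_{n,r}$ (Theorem~\ref{thm:basis}). This determines the bigraded Hilbert series (Corollary~\ref{cor:hilbert}).
\item In fermionic degree $n-k$, the module $SR_{n,r}$ is the $\det$-twist of the action of $G$ on $r$-ified ordered set partitions with $k$ nonzero blocks (Theorem~\ref{thm:module}).
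\item The inverse system $SI_{n,r}^\perp$ is generated from a single polynomial by partial derivatives and higher Euler operators (Theorem~\ref{thm:operator}).
\end{itemize}

In \cite{BR}, spanning is deduced from the basis theorem of \cite{ACKMR}, and the authors remark that no elementary proof of spanning or of independence was available for $r=1$. Independence is proven with inverse systems, regular sequences, and colon ideals. The module structure takes a second and longer argument, which bounds the image of every colored parabolic antisymmetrizer from both sides.

Our proof of the first two theorems has two steps. We first prove spanning directly, by an induction on explicit polynomials. We then observe that in fermionic degree $n-k$ only the first $k$ invariant power sums are needed as relations, once the differentials of all of them are imposed. Setting these $k$ power sums equal to generic constants produces a finite set of points, and evaluation at these points maps $SR_{n,r}$ onto the combinatorial module. A count shows that this map is an isomorphism. The outside inputs are Solomon's description of the invariant forms and B\'ezout's theorem. Inverse systems and complete intersections appear only in the proof of the third theorem.

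Several ingredients come from earlier work. Filtering by the monomials $\theta_J$ is the method of \cite{RW}. The polynomials in Lemma~\ref{lem:box} and the shape of its induction are modeled on the deletion--restriction argument of \cite{ACKMR}. What we add there is that spanning needs only two containments of ideals, both of which can be checked by hand. Deforming a graded quotient to a finite set of points is the method of {\em orbit harmonics}, which goes back to Kostant \cite{Kostant} and Garsia--Procesi \cite{GP}, and was applied to ordered set partitions and quotients of $S$ in \cite{HRS,CR}. We have not seen it applied to $SR_{n,r}$ before. Our proof of the Operator Theorem is a shortened, dual form of the one in \cite{RW,BR}.

The paper is arranged as follows. {\bf Section~\ref{sec:Background}} fixes notation and states the classical results we use. {\bf Section~\ref{sec:Basis}} proves the basis theorem, and {\bf Section~\ref{sec:Module}} reads the module structure off that proof. {\bf Section~\ref{sec:Operator}} treats the inverse system. In {\bf Section~\ref{sec:Conclusion}} we prove \cite[Conj.~5.1]{BR} by the same method and pose two questions.

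\section{Background}
\label{sec:Background}

\subsection{Combinatorics}
Write $[n] := \{1,\dots,n\}$. For distinct $J,K \subseteq [n]$ of the same size, write $J<K$ if the least element of their symmetric difference lies in $J$. This is the lexicographic total order. Let $\zeta := \exp(2\pi \sqrt{-1}/r)$, and let $\xi_i \in G$ be the diagonal matrix with $\zeta$ in position $i$ and $1$'s elsewhere. The group $G$ is generated by $\symm_n$ and the $\xi_i$.

A {\em face} (see \cite{CR}) is a decomposition $\tau = (Z \mid B_1 \mid \cdots \mid B_k)$ of $[n]$ into a possibly empty {\em zero block} $Z$ and a list of nonempty {\em nonzero blocks} $B_1, \dots, B_k$, together with a color $\kappa(i) \in \{0,\dots,r-1\}$ for each $i \notin Z$. Let $\FFF_k$ be the set of faces with $k$ nonzero blocks. The group $G$ permutes $\FFF_k$. A permutation $w$ replaces each letter $i$ by $w(i)$, which inherits its color. The element $\xi_i$ adds $1$ to $\kappa(i)$ modulo $r$ if $i \notin Z$, and fixes $\tau$ if $i \in Z$.

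An {\em $r$-ified ordered set partition} \cite{BR} is a face together with a color $\kappa(i) \in \{0,\dots,r-2\}$ for each $i \in Z$. Let $\OP_{n,r}$ be the set of these, and let $\OP^{(k)}_{n,r}$ consist of those with $k$ nonzero blocks. The group $G$ acts on $\CC[\OP^{(k)}_{n,r}]$ by the same rules, except that $\xi_i \cdot \sigma := \zeta^{\kappa(i)} \sigma$ when $i$ lies in the zero block of $\sigma$.

\subsection{Commutative algebra}
We use two standard facts.

\begin{lemma}
\label{lem:standard}
Let $f_1,\dots,f_k \in \CC[z_1,\dots,z_k]$ be homogeneous of positive degree. Assume that their only common zero is the origin, or equivalently that $A := \CC[z_1,\dots,z_k]/(f_1,\dots,f_k)$ is finite-dimensional.
\begin{enumerate}
\item For all $\gamma$ in a nonempty Zariski-open subset of $\CC^k$, the system $f_1 = \gamma_1, \dots, f_k = \gamma_k$ has exactly $\prod_a \deg f_a$ distinct solutions.
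\item The top degree of $A$ is $\sum_a (\deg f_a - 1)$, and every nonzero homogeneous ideal of $A$ contains the top graded piece of $A$.
\end{enumerate}
\end{lemma}

Part (1) is B\'ezout's theorem: there are no solutions at infinity, and all solutions are simple unless $\gamma$ is a critical value. Part (2) is Poincar\'e duality for complete intersections \cite[Thm.~6.5.1]{Smith}, and is used only in Section~\ref{sec:Operator}.

\subsection{Invariant theory}
Write $\Omega^m$ for the part of $\Omega$ of fermionic degree $m$, and use the same superscript for bigraded ideals and quotients. For $J \subseteq [n]$, let $\theta_J$ be the increasing product of the $\theta_j$ with $j \in J$, and let $\Omega_{>J} := \bigoplus_{K>J} S\theta_K \subseteq \Omega^{\# J}$. Permutations act on $\Omega$ through subscripts, and $\xi_i$ multiplies both $x_i$ and $\theta_i$ by $\zeta^{-1}$. Throughout we abbreviate
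\[
y_i := x_i^r.
\]
For every $a \geq 1$, the power sum $p_{ar} = \sum_\ell y_\ell^a$ and its differential $dp_{ar} = ar \sum_\ell x_\ell^{r-1} y_\ell^{a-1}\theta_\ell$ are invariant.

\begin{theorem}[Solomon \cite{Solomon}]
The algebra $\Omega^G$ is generated by $p_{ar}$ and $dp_{ar}$ for $1 \leq a \leq n$.
\end{theorem}

Let $I \subseteq S$ be the ideal generated by all the $p_{ar}$ and let $D \subseteq \Omega$ be the ideal generated by all the $dp_{ar}$. Then $SI_{n,r} = I\Omega + D$ and $SI_{n,r} \cap S = I$. For any polynomial $F(t) \in S[t]$, expanding in powers of $t$ shows that
\begin{equation}
\label{eq:relations}
\pi(F) := \sum_{\ell=1}^n y_\ell F(y_\ell) \in I
\qquad \text{and} \qquad
\omega(F) := \sum_{\ell=1}^n x_\ell^{r-1} F(y_\ell)\, \theta_\ell \in D.
\end{equation}

\section{Monomial Basis}
\label{sec:Basis}

\subsection{Staircases}
Given $J \subseteq [n]$, let $\nu_i$ be the number of elements of $[n]-J$ smaller than $i$, and set
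\begin{equation}
\stair(J)_i := \begin{cases} r\nu_i + r-1 & i \notin J, \\ r\nu_i + r-2 & i \in J. \end{cases}
\end{equation}
The Sagan--Swanson monomials are
\begin{equation}
\AAA_{n,r} := \{ x_1^{a_1} \cdots x_n^{a_n}\, \theta_J \,:\, J \subseteq [n], \ 0 \leq a_i \leq \stair(J)_i \text{ for all } i \}.
\end{equation}
They are counted by the usual insertion argument (compare \cite{SS}).

\begin{lemma}
\label{lem:count}
Exactly $\# \OP^{(k)}_{n,r}$ elements of $\AAA_{n,r}$ have fermionic degree $n-k$.
\end{lemma}

\begin{proof}
Fix $J$ of size $n-k$. We build the elements of $\OP^{(k)}_{n,r}$ whose nonzero blocks have $[n]-J$ as their set of minima by inserting $1,\dots,n$ in order. When $i$ arrives there are $\nu_i$ nonzero blocks. If $i \notin J$, it starts a new block in one of $\nu_i+1$ places, with one of $r$ colors. If $i \in J$, it joins a nonzero block with one of $r$ colors or the zero block with one of $r-1$ colors. In both cases there are $\stair(J)_i+1$ choices.
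\end{proof}

\subsection{Spanning}
We begin with a statement about the variables $y_i$ alone. Let $N$ be a finite set of integers. Call a pair of subsets $U,T \subseteq N$ {\em admissible} if every element of $U$ which is smaller than some element of $T$ belongs to $T$. For $i \in N$ put
\begin{equation}
\label{eq:PQg}
Q_i(t) := \prod_{u \in U,\ u<i} (t-y_u), \quad
P_i(t) := \begin{cases} t\,Q_i(t) & i \in T, \\ Q_i(t) & i \notin T, \end{cases} \quad
g_i := \begin{cases} \sum_{\ell \geq i} P_i(y_\ell) & i \in U, \\ P_i(y_i) & i \notin U, \end{cases}
\end{equation}
where all indices range over $N$.

\begin{lemma}
\label{lem:box}
If $U,T \subseteq N$ are admissible, then $A(N,U,T) := \CC[y_i : i \in N]/(g_i : i \in N)$ is spanned by the monomials $\prod_i y_i^{a_i}$ with $a_i < \deg P_i$ for all $i$.
\end{lemma}

\begin{proof}
Write $A := A(N,U,T)$. We induct on $\# N$ and then on $\# T$, the case $N = \varnothing$ being trivial. If $T = \varnothing$ and $i = \min N$, then $P_i = 1$ and $g_i$ is a positive integer, so $A=0$. Otherwise let $m := \max T$. We show that the stated monomials with $a_m > 0$ span $y_m A$, and that those with $a_m = 0$ span $A/y_mA$.

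{\em The ideal $y_mA$.} The pair $U,T-m$ is admissible. Passing to it lowers $\deg P_m$ by one and replaces $g_m$ by a new polynomial $g_m'$, while the other $P_i$ and $g_i$ are unchanged. If $m \notin U$ then $y_m g_m' = g_m$. If $m \in U$, let $m^+$ be the next element of $U$, or $\infty$ if there is none. For $m < i \leq m^+$ we have $i \notin T$, so $P_i(t) = (t-y_m)Q_m(t)$. Hence
\[
g_m - y_m g_m' = \sum_{\ell > m} (y_\ell - y_m)\, Q_m(y_\ell) = \sum_{m < i \leq m^+} g_i.
\]
In both cases $y_m g_m' = 0$ in $A$. Multiplication by $y_m$ therefore induces a surjection $A(N,U,T-m) \to y_mA$, and induction applies.

{\em The quotient $A/y_mA$.} Let
\[
T'' := \begin{cases} T-m & m \notin U, \\ (T-m) \cup \{ i \in N : i>m \} & m \in U. \end{cases}
\]
The pair $U-m,T''$ is admissible in $N-m$; in the second case this is because $U-m \subseteq T''$. Let $P_i''$ and $g_i''$ be its polynomials. Setting $y_m = 0$ turns a factor $t-y_m$ into $t$, so it sends $P_i$ to $P_i''$ for all $i \neq m$. It also sends $g_i$ to $g_i''$. Indeed, the only possible extra term is $P_i(y_m)$ with $i \in U$ and $i<m$, and then admissibility gives $i \in T$ and $P_i(0) = 0$. Thus $A/y_mA$ is a quotient of $A(N-m,U-m,T'')$, and induction applies again.
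\end{proof}

Now fix $J \subseteq [n]$ and define $Q_i$ by \eqref{eq:PQg} with $N = [n]$ and $U = [n]-J$, so that $\deg Q_i = \nu_i$. Let $\ccc_J \subseteq S$ be the ideal generated by the $n$ polynomials
\begin{equation}
\label{eq:h}
h_i := \begin{cases} \sum_{\ell \geq i} y_\ell\, Q_i(y_\ell) & i \notin J, \\ x_i^{r-1} Q_i(y_i) & i \in J. \end{cases}
\end{equation}
The polynomial $h_i$ is homogeneous of degree $\stair(J)_i+1$ in the $x$'s.

\begin{lemma}
\label{lem:straighten}
Let $J \subseteq [n]$.
\begin{enumerate}
\item The monomials $x_1^{a_1}\cdots x_n^{a_n}$ with $a_i \leq \stair(J)_i$ for all $i$ span $S/\ccc_J$.
\item We have $\ccc_J \cdot \theta_J \subseteq SI_{n,r} + \Omega_{>J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $S$ is the sum of the spaces $x^c\, \CC[y_1,\dots,y_n]$ over $c \in \{0,\dots,r-1\}^n$. Fix $c$ and let $T := U \cup \{ j \in J : c_j \leq r-2 \}$. The pair $U,T$ is admissible because $U \subseteq T$. There are three kinds of indices $i$:
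\[
\begin{array}{l|l|l}
 & \text{relation} & \text{bound on $c_i + ra_i$ when $a_i < \deg P_i$} \\ \hline
i \in U & g_i = h_i & r\nu_i + r-1 \\
i \in J,\ c_i \leq r-2 & g_i = x_i h_i & r\nu_i + r-2 \\
i \in J,\ c_i = r-1 & x_i^{c_i} g_i = h_i & r\nu_i - 1
\end{array}
\]
The middle column shows that $x^c g_i \in \ccc_J$ for all $i$. By Lemma~\ref{lem:box}, the space $x^c\,\CC[y_1,\dots,y_n]$ is spanned modulo $\ccc_J$ by the monomials $x^c y^a$ with $a_i < \deg P_i$. By the last column, the exponent of $x_i$ in such a monomial is at most $\stair(J)_i$.

(2) The polynomials $f$ with $f\theta_J \in SI_{n,r} + \Omega_{>J}$ form an ideal of $S$ containing $I$. We show that it contains every $h_i$. For $j \in J$, the polynomial $Q_j$ vanishes at $y_\ell$ whenever $\ell \in U$ and $\ell<j$, so
\[
\omega(Q_j)\,\theta_{J-j} = \pm h_j \theta_J + \sum_{\ell \in U,\ \ell>j} x_\ell^{r-1} Q_j(y_\ell)\, \theta_\ell\, \theta_{J-j}.
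\]
The left side lies in $SI_{n,r}$ and the sum lies in $\Omega_{>J}$, which handles $h_j$. For $i \in U$ we have
\[
h_i = \pi(Q_i) - \sum_{j \in J,\ j<i} y_j\, Q_i(y_j).
\]
Here $\pi(Q_i) \in I$, and $y_jQ_i(y_j)$ is a multiple of $h_j$ because $Q_j$ divides $Q_i$.
\end{proof}

\begin{proposition}
\label{prop:span}
The image of $\AAA_{n,r}$ spans $SR_{n,r}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:straighten} gives $S\theta_J \subseteq \mathrm{span}_\CC(\AAA_{n,r}) + SI_{n,r} + \Omega_{>J}$. Apply descending induction on $J$ among the subsets of a given size.
\end{proof}

\subsection{A locus of points}
Fix $0 \leq k \leq n$. We first show that in fermionic degree $n-k$ the power sums after $p_{kr}$ are redundant.

\begin{lemma}
\label{lem:truncate}
We have $SI_{n,r}^{n-k} = D^{n-k} + \sum_{a=1}^k p_{ar}\, \Omega^{n-k}$.
\end{lemma}

\begin{proof}
Let $\# J = n-k$ and $a>k$. Put $F(t) := t^{a-k-1}\prod_{u \notin J}(t-y_u)$, so that only indices in $J$ contribute to $\pi(F)$ and $\omega(F)$. For $j \in J$ we get
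\[
x_j^{r-1}F(y_j)\,\theta_J = \pm\, \omega(F)\, \theta_{J-j} \in D.
\]
Multiplying by $x_j$ and summing over $j \in J$ gives $\pi(F)\,\theta_J \in D$. Since $F$ is monic of degree $a-1$, the polynomial $\pi(F)$ is $p_{ar}$ plus an $S$-linear combination of $p_r,\dots,p_{(a-1)r}$. By induction on $a$, every $p_{ar}\theta_J$ lies in the right-hand side of the stated equality.
\end{proof}

Next we realize $\FFF_k$ as a set of points on which the remaining $k$ power sums are constant.

\begin{lemma}
\label{lem:locus}
There are $\gamma_1,\dots,\gamma_k \in \CC$ and a $G$-equivariant injection $\FFF_k \to \CC^n$ such that the image $v$ of any face $(Z \mid B_1 \mid \cdots \mid B_k)$ has the following properties.
\begin{enumerate}
\item We have $v_i = 0$ if and only if $i \in Z$.
\item The function $i \mapsto v_i^r$ is constant on each block $B_b$.
\item We have $p_{ar}(v) = \gamma_a$ for $1 \leq a \leq k$.
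\end{enumerate}
\end{lemma}

\begin{proof}
If $k=0$, send the unique face to the origin. Otherwise, for each sequence $\alpha = (\alpha_1,\dots,\alpha_k)$ of positive integers with sum at most $n$, consider the system
\begin{equation}
\label{eq:system}
\alpha_1 z_1^a + \cdots + \alpha_k z_k^a = \gamma_a \qquad (1 \leq a \leq k).
\end{equation}
For $\gamma = 0$ the only solution is $z=0$. Indeed, collecting the equal nonzero coordinates of any other solution would give a vector of positive integers in the kernel of an invertible Vandermonde matrix. By Lemma~\ref{lem:standard}~(1), the system has $k!$ solutions for generic $\gamma$. For generic $\gamma$ each solution also has distinct nonzero coordinates, since a polynomial map sends the hyperplanes $z_b = 0$ and $z_b = z_{b'}$ into a proper subvariety of $\CC^k$. Fix one $\gamma$ which has these properties for all of the finitely many $\alpha$.

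A solution $z$ of \eqref{eq:system} determines the multiset containing $z_b$ with multiplicity $\alpha_b$ for each $b$. Let $\alpha$ be weakly decreasing, with stabilizer of order $s$ in $\symm_k$. Its $k!$ solutions determine $k!/s$ different multisets, and $\alpha$ has $k!/s$ different rearrangements. Match the multisets with the rearrangements in any way. This attaches to every sequence $\alpha$ a multiset $M(\alpha)$ with power sums $\gamma_1,\dots,\gamma_k$, and different sequences receive different multisets. List the distinct elements of $M(\alpha)$ as $z_1(\alpha),\dots,z_k(\alpha)$ so that $z_b(\alpha)$ has multiplicity $\alpha_b$, and choose an $r$th root $\beta_b(\alpha)$ of each $z_b(\alpha)$.

Given a face, let $\alpha := (\# B_1,\dots,\# B_k)$ and define
\[
v_i := 0 \quad (i \in Z), \qquad \qquad v_i := \zeta^{\kappa(i)} \beta_b(\alpha) \quad (i \in B_b).
\]
This rule is equivariant and satisfies (1)--(3). It is injective because the nonzero $v_i^r$ form the multiset $M(\alpha)$, so that $v$ determines $\alpha$, then the blocks, and then the colors.
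\end{proof}

\begin{example}
Let $n=3$, $r=1$, $k=2$, and $\gamma = (0,6)$. For $\alpha = (2,1)$ the solutions of \eqref{eq:system} are $\pm(1,-2)$, and we may take $M(2,1) = \{1,1,-2\}$ and $M(1,2) = \{2,-1,-1\}$. The six faces with empty zero block go to the six rearrangements of $(1,1,-2)$ and $(2,-1,-1)$. The next power sum $p_3$ takes both values $\pm 6$ on these points, which is why Lemma~\ref{lem:truncate} is needed.
\end{example}

\subsection{Evaluation and monomial basis}
For a face $\tau = (Z \mid B_1 \mid \cdots \mid B_k)$ with point $v$ as in Lemma~\ref{lem:locus}, define an ideal of $S$ and $k$ linear forms in the $\theta$'s by
\begin{equation}
\label{eq:local}
\mmm_\tau := (x_i - v_i : i \notin Z) + (x_i^{r-1} : i \in Z), \qquad \eta_{\tau,b} := \sum_{i \in B_b} v_i^{-1}\theta_i.
\end{equation}
Checking on $\symm_n$ and the $\xi_i$ shows that $g \cdot \mmm_\tau = \mmm_{g\tau}$ and $g \cdot \eta_{\tau,b} = \eta_{g\tau,b}$ for all $g \in G$. Therefore $G$ acts on
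\[
L_k := \bigoplus_{\tau \in \FFF_k} \Omega^n/\mmm_\tau \Omega^n,
\]
with $g$ carrying the summand of $\tau$ to that of $g\tau$, and the $S$-linear {\em evaluation map}
\begin{equation}
\ev: \Omega^{n-k} \longrightarrow L_k, \qquad f \longmapsto \left( f \cdot \eta_{\tau,1}\cdots\eta_{\tau,k} \right)_{\tau \in \FFF_k}
\end{equation}
is $G$-equivariant. Since $\Omega^n = S\theta_{[n]}$, the summand of $\tau$ has a basis consisting of the elements $\prod_{i \in Z} x_i^{a_i} \cdot \theta_{[n]}$ with $0 \leq a_i \leq r-2$. (It is zero if $r=1$ and $Z \neq \varnothing$.) These elements correspond to the colorings of $Z$, so
\begin{equation}
\label{eq:dimL}
\dim L_k = \# \OP^{(k)}_{n,r}.
\end{equation}

\begin{lemma}
\label{lem:ev}
The map $\ev$ is surjective, vanishes on $D^{n-k}$, and satisfies $\ev(p_{ar} f) = \gamma_a\, \ev(f)$ for $1 \leq a \leq k$.
\end{lemma}

\begin{proof}
Fix $\tau$ with point $v$, and let $z_b$ be the value of $v_i^r$ on $B_b$. Modulo $\mmm_\tau$ we have, for all $a \geq 1$,
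\[
p_{ar} \equiv p_{ar}(v) \qquad \text{and} \qquad dp_{ar} \equiv ar \sum_{i \notin Z} v_i^{ar-1}\theta_i = ar \sum_{b=1}^k z_b^a\, \eta_{\tau,b}.
\]
Since $\eta_{\tau,b}^2 = 0$, this proves the last two claims.

If $J$ is obtained from $[n]$ by removing one element of each $B_b$, then $\theta_J \cdot \eta_{\tau,1}\cdots\eta_{\tau,k}$ is a nonzero scalar multiple of $\theta_{[n]}$. The ideal $\mmm_\tau$ has no zero other than $v$, and different faces have different points, so these ideals are pairwise comaximal. By the Chinese Remainder Theorem, some $e \in S$ is congruent to $1$ modulo $\mmm_\tau$ and lies in $\mmm_{\tau'}$ for all $\tau' \neq \tau$. Then $\ev(e\,\theta_J)$ generates the summand of $\tau$ as an $S$-module. Hence $\ev$ is surjective.
\end{proof}

\begin{proposition}
\label{prop:onto}
There is a $G$-equivariant surjection $SR_{n,r}^{n-k} \twoheadrightarrow L_k$.
\end{proposition}

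\begin{proof}
Applying Maschke's theorem in each bosonic degree gives a graded $G$-stable complement $H$ to $SI^{n-k}_{n,r}$ in $\Omega^{n-k}$. Since $H \cong SR_{n,r}^{n-k}$ and $\ev$ is surjective, it suffices to show that $\ev(f) \in \ev(H)$ for every homogeneous $f \in \Omega^{n-k}$. By Lemma~\ref{lem:truncate} we may write
\[
f = h + f_0 + \sum_{a=1}^k p_{ar} f_a,
\]
where $h \in H$, $f_0 \in D^{n-k}$, and each of $f_1,\dots,f_k$ is zero or homogeneous of smaller bosonic degree than $f$. Lemma~\ref{lem:ev} gives $\ev(f) = \ev(h) + \sum_{a=1}^k \gamma_a\, \ev(f_a)$, and we conclude by induction on bosonic degree.
\end{proof}

\begin{theorem}
\label{thm:basis}
For all $n,r \geq 1$, the monomials in $\AAA_{n,r}$ form a basis of $SR_{n,r}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:count} and Proposition~\ref{prop:span}, the space $SR^{n-k}_{n,r}$ is spanned by the $\# \OP^{(k)}_{n,r}$ elements of $\AAA_{n,r}$ of fermionic degree $n-k$. By Proposition~\ref{prop:onto} and \eqref{eq:dimL}, its dimension is at least $\# \OP^{(k)}_{n,r}$.
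\end{proof}

\begin{corollary}
\label{cor:hilbert}
Let $q$ and $z$ record bosonic and fermionic degree, and let $[m]_q := (1-q^m)/(1-q)$. Then
\[
\Hilb(SR_{n,r};q,z) = \sum_{J \subseteq [n]} z^{\# J} \prod_{i=1}^n [\stair(J)_i+1]_q.
\]
\end{corollary}

\section{Module Structure}
\label{sec:Module}

The dimension count in the proof of Theorem~\ref{thm:basis} shows that the surjection of Proposition~\ref{prop:onto} is an isomorphism. To find the module structure we need only choose a convenient basis of $L_k$.

\begin{theorem}
\label{thm:module}
For all $n,r \geq 1$ and $0 \leq k \leq n$, there are isomorphisms of $G$-modules
\[
SR_{n,r}^{n-k} \cong \CC[\OP^{(k)}_{n,r}] \otimes \det \qquad \text{and} \qquad SR_{n,r} \cong \CC[\OP_{n,r}] \otimes \det.
\]
\end{theorem}

\begin{proof}
Let $\sigma \in \OP^{(k)}_{n,r}$ have underlying face $\tau$, with zero block $Z$ and point $v$. In the summand of $L_k$ indexed by $\tau$, put
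\[
e_\sigma := \prod_{i \notin Z} v_i^{-2} \cdot \prod_{i \in Z} x_i^{\,r-2-\kappa(i)} \cdot \theta_{[n]}.
\]
These elements form a basis of $L_k$. For $w \in \symm_n$ we have $w \cdot e_\sigma = \det(w)\, e_{w\sigma}$. The element $\xi_i$ has determinant $\zeta$ and multiplies $\theta_{[n]}$ by $\zeta^{-1}$. If $i \in Z$, then
\[
\xi_i \cdot e_\sigma = \zeta^{-(r-2-\kappa(i))-1} e_\sigma = \zeta \cdot \zeta^{\kappa(i)} e_\sigma.
\]
If $i \notin Z$, the point of $\xi_i \tau$ has $i$th coordinate $\zeta v_i$, so $\xi_i \cdot e_\sigma = \zeta^{-1}\zeta^{2} e_{\xi_i \sigma} = \zeta \cdot e_{\xi_i\sigma}$. These are the formulas for the action on $\CC[\OP^{(k)}_{n,r}] \otimes \det$. Summing over $k$ gives the second isomorphism.
\end{proof}

When $r=2$, the zero block has only one coloring. Send $\sigma$ to the cone of real points on which $x_i = 0$ for $i \in Z$ and $(-1)^{\kappa(i)} x_i$ takes a single value $t_b$ on each $B_b$, with $0 < t_1 < \cdots < t_k$. As noted in \cite{BR}, this is an equivariant bijection onto the faces of the type B reflection arrangement. Thus $SR_{n,2}$ is the $\det$-twist of the permutation module on those faces.

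\section{Inverse System}
\label{sec:Operator}

\subsection{The pairing on superspace}
Let $\partial_i := \partial/\partial x_i$, and let $\partial_i^\theta$ be the $S$-linear antiderivation of $\Omega$ which sends $\theta_i$ to $1$ and the other $\theta$'s to $0$. For $f,g \in \Omega$ put $f \odot g := f(\partial_1,\dots,\partial_n,\partial^\theta_1,\dots,\partial^\theta_n)(g)$. The {\em inverse system} $SI_{n,r}^\perp$ consists of those $g \in \Omega$ with $f \odot g = 0$ for all $f \in SI_{n,r}$, and $I^\perp \subseteq S$ is defined in the same way.

Let $\langle f,g \rangle$ be the constant term of $f \odot g$. Distinct monomials are orthogonal for this form, and it is nondegenerate in each bidegree. Since $\langle ef,g \rangle = \langle e, f \odot g\rangle$, the inverse system of a bigraded ideal is its orthogonal complement. Checking on monomials shows that the {\em higher Euler operator} $d_j(g) := \sum_\ell (\partial_\ell^j g)\,\theta_\ell$ satisfies
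\begin{equation}
\label{eq:adjoint}
\langle f, d_j g \rangle = \langle \iota_j f, g \rangle, \qquad \text{where} \quad \iota_j := \sum_{\ell=1}^n x_\ell^j\, \partial_\ell^\theta.
\end{equation}
Let $\delta_{n,r} := (x_1 \cdots x_n)^{r-1}\prod_{i<j}(y_i-y_j)$ and $E := \{1,r+1,\dots,(n-1)r+1\}$.

\begin{theorem}[Steinberg \cite{Steinberg}]
\label{thm:steinberg}
We have $I^\perp = S \odot \delta_{n,r}$.
\end{theorem}

\subsection{Contractions and the Operator Theorem}
For $j \in E$, the $S$-linear antiderivation $\iota_j$ sends $dp_{ar}$ to $ar\, p_{ar+j-1} \in I$, so it preserves $SI_{n,r}$. This is the dual form of a result of Swanson and Wallach \cite{SW}. For $j \in [n]$ and $J \subseteq [n]$ define
\[
F_j(t) := \prod_{i>j}(t-y_i), \qquad
\Delta_J := \prod_{j \in J} \Big( \sum_{\ell=1}^n x_\ell F_j(y_\ell)\, \partial^\theta_\ell \Big), \qquad
f_J := \prod_{j \in J} x_j F_j(y_j).
\]
The operators $\Delta_J$ play the role of the $\mathfrak{D}$-operators of \cite{RW,MRW,BR}. Each factor of $\Delta_J$ is an $S$-linear combination of the $\iota_e$ with $e \in E$, so $\Delta_J$ preserves $SI_{n,r}$.

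If $\# K = \# J$, then $\Delta_J(\theta_K) = \pm\det( x_\ell F_j(y_\ell) )_{j \in J,\, \ell \in K}$, and the entries with $\ell > j$ vanish. For $K=J$ this matrix is triangular. For $K>J$, let $j \in J$ be the least element of the symmetric difference. The rows indexed by $J \cap [j]$ are then supported on the columns indexed by the smaller set $K \cap [j]$. Therefore
\begin{equation}
\label{eq:triangular}
\Delta_J(\theta_J) = \pm f_J \qquad \text{and} \qquad \Delta_J(\Omega_{>J}) = 0.
\end{equation}
The next proof uses the socle argument of \cite[Lem.~2.4]{AHMMS}.

\begin{lemma}
\label{lem:colon}
If $h \in S$ and $h f_J \in I$, then $h \in \ccc_J$.
\end{lemma}

\begin{proof}
If $r=1$ and $1 \in J$, then $h_1 = 1$ and there is nothing to prove. In all other cases the generators \eqref{eq:h} have positive degree, and $S/\ccc_J$ is finite-dimensional by Lemma~\ref{lem:straighten}~(1). Hence Lemma~\ref{lem:standard}~(2) applies to $S/\ccc_J$, as it does to $S/I = S/(p_r,\dots,p_{nr})$.

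Applying $\Delta_J$ to Lemma~\ref{lem:straighten}~(2) gives $\ccc_J f_J \subseteq I$. Multiplication by $f_J$ therefore defines an $S$-linear map $\mu: S/\ccc_J \to S/I$, and we must show that $\mu$ is injective. Let $f := \delta_{n,r}$ if $r \geq 2$, and $f := \delta_{n,1}|_{x_1=0}$ if $r=1$. Then $f_J$ divides $f$, and $\langle f,\delta_{n,r} \rangle = \langle f,f \rangle > 0$. Since $\delta_{n,r} \in I^\perp$, we get $f_J \notin I$. The image of $\mu$ is thus a nonzero homogeneous ideal, so it contains the top graded piece of $S/I$. Now
\[
\sum_{i=1}^n \stair(J)_i = \sum_{i=1}^n (ri-1) - \sum_{j \in J} \big(1+r(n-j)\big) = \sum_{i=1}^n (ri-1) - \deg f_J,
\]
so the top degrees of $S/\ccc_J$ and $S/I$ differ by $\deg f_J$. It follows that $\mu$ is nonzero on the top graded piece of $S/\ccc_J$. The homogeneous ideal $\ker \mu$ does not contain that piece, so it is zero.
\end{proof}

\begin{theorem}[Operator Theorem]
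\label{thm:operator}
Let $SH$ be the smallest subspace of $\Omega$ which contains $\delta_{n,r}$ and is stable under $\partial_1,\dots,\partial_n$ and $d_1,d_{r+1},\dots,d_{(n-1)r+1}$. Then $SH = SI_{n,r}^\perp$.
\end{theorem}

\begin{proof}
The $d_j$ commute with the $\partial_i$. By Theorem~\ref{thm:steinberg}, the space $SH$ is therefore bigraded, and $SH^m$ is the sum of the spaces $d_{j_1}\cdots d_{j_m}(I^\perp)$ with $j_1,\dots,j_m \in E$. By \eqref{eq:adjoint}, an element $f \in \Omega^m$ is orthogonal to $SH$ if and only if
\begin{equation}
\label{eq:test}
\iota_{j_1}\cdots\iota_{j_m}(f) \in I \qquad \text{for all } j_1,\dots,j_m \in E.
\end{equation}
It suffices to show that \eqref{eq:test} holds exactly for $f \in SI^m_{n,r}$. It holds for such $f$ because these $\iota_j$ preserve $SI_{n,r}$.

Suppose that some $f \notin SI_{n,r}$ satisfies \eqref{eq:test}. Write $f \in h\theta_J + \Omega_{>J}$ with $h \in S$, and choose $f$ and $J$ so that $J$ is as large as possible. By \eqref{eq:triangular} and \eqref{eq:test} we have $\pm h f_J = \Delta_J(f) \in I$, so $h \in \ccc_J$ by Lemma~\ref{lem:colon}. By Lemma~\ref{lem:straighten}~(2), the element $f$ is congruent modulo $SI_{n,r}$ to an element of $\Omega_{>J}$. That element also satisfies \eqref{eq:test} and lies outside $SI_{n,r}$, contradicting the choice of $J$.
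\end{proof}

\section{Conclusion}
\label{sec:Conclusion}

The exponent $r-1$ in $\omega(F)$ played no special part in Section~\ref{sec:Basis}, and replacing it by $1$ proves \cite[Conj.~5.1]{BR}. Let $r \geq 2$. Following \cite[Sec.~5]{BR}, let $\Omega'$ be the ring $\Omega$ with the $\theta$'s spanning the defining representation of $G$ instead of its dual, so that $\xi_i \cdot \theta_i = \zeta\theta_i$. Let $SI'_{n,r} \subseteq \Omega'$ be the ideal generated by the invariants $p_{ar}$ and $\omega_a := \sum_\ell x_\ell\, y_\ell^{a-1}\theta_\ell$ for $1 \leq a \leq n$.

\begin{theorem}
\label{thm:faces}
For $0 \leq k \leq n$, the part of $\Omega'/SI'_{n,r}$ of fermionic degree $n-k$ is isomorphic to $\CC[\FFF_k] \otimes \det$ as a $G$-module.
\end{theorem}

\begin{proof}
Each $y_\ell$ is a root of $\prod_{i=1}^n (t-y_i)$, so $SI'_{n,r}$ contains $p_{ar}$ and $\omega_a$ for all $a \geq 1$. We rerun Section~\ref{sec:Basis} with $D$ generated by the $\omega_a$ and with
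\[
\omega(F) := \sum_\ell x_\ell F(y_\ell)\theta_\ell, \qquad h_j := x_j Q_j(y_j) \quad \text{and} \quad \stair(J)_j := r\nu_j \quad \text{for } j \in J.
\]
The proof of Lemma~\ref{lem:count} now counts $\FFF_k$, since there is one way to join an uncolored zero block. In Lemma~\ref{lem:straighten}~(1) take $T := U \cup \{j \in J : c_j = 0\}$. For $j \in J$, the polynomial $x_j^{c_j} g_j$ is again a multiple of $h_j$, and the bound on $c_j + ra_j$ is $r\nu_j$ if $c_j = 0$ and $r\nu_j-1$ otherwise. Lemma~\ref{lem:straighten}~(2) and Proposition~\ref{prop:span} have the same proofs, so the space in question has dimension at most $\#\FFF_k$.

In the proof of Lemma~\ref{lem:truncate}, multiply by $x_j^{r-1}$ in place of $x_j$. In \eqref{eq:local}, let $\mmm_\tau$ be the maximal ideal of $v$ and let $\eta_{\tau,b} := \sum_{i \in B_b} v_i\theta_i$. These are equivariant for the new action, and $\omega_a \equiv \sum_b z_b^{a-1}\eta_{\tau,b}$ modulo $\mmm_\tau$. Lemma~\ref{lem:ev} and Proposition~\ref{prop:onto} follow as before. They give a surjection onto $L_k = \bigoplus_{\tau \in \FFF_k} \CC\,\theta_{[n]} \cong \CC[\FFF_k] \otimes \det$, which is an isomorphism by the dimension bound.
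\end{proof}

Evaluation at points forgets bosonic degree. Our argument therefore does not give the bigraded Frobenius series of $SR_{n,r}$, which was computed in \cite{MRW} for $r=1$ and in \cite{BCJLR} in general. Can it be refined to do so?

Murai, Rhoades, and Wilson conjectured \cite[Conj.~7.1]{MRW} that the superspace coinvariant ring of any Weyl group maps onto the $\det$-twisted permutation module on the faces of its reflection arrangement. Proposition~\ref{prop:onto} produces such a surjection in types A and BC without using a basis or any upper bound. Which reflection groups admit versions of Lemmas~\ref{lem:truncate} and~\ref{lem:locus}?

\begin{thebibliography}{99}

\bibitem{AHMMS} T. Abe, T. Horiguchi, M. Masuda, S. Murai, and T. Sato. Hessenberg varieties and hyperplane arrangements. {\em J. Reine Angew. Math.} {\bf 764} (2020), 241--286.

\bibitem{ACKMR} R. Angarone, P. Commins, T. Karn, S. Murai, and B. Rhoades. Superspace coinvariants and hyperplane arrangements. {\em Adv. Math.} {\bf 467} (2025). arXiv:2404.17919.

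\bibitem{Bhattacharya} S. Bhattacharya. The superspace coinvariant ring of type B. arXiv:2505.24122.

\bibitem{BCJLR} S. Bhattacharya, S. Corteel, Y. Jiang, J. Lentfer, and B. Rhoades. The bigraded Frobenius series of the wreath product superspace coinvariant rings. arXiv:2610.38875.

\bibitem{BR} S. Bhattacharya and B. Rhoades. Superspace coinvariants for wreath products. arXiv:2606.30977.

\bibitem{CR} K. T. J. Chan and B. Rhoades. Generalized coinvariant algebras for wreath products. {\em Adv. in Appl. Math.} {\bf 120} (2020).

\bibitem{GP} A. M. Garsia and C. Procesi. On certain graded $S_n$-modules and the $q$-Kostka polynomials. {\em Adv. Math.} {\bf 94} (1992), 82--138.

\bibitem{HRS} J. Haglund, B. Rhoades, and M. Shimozono. Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture. {\em Adv. Math.} {\bf 329} (2018), 851--915.

\bibitem{Kostant} B. Kostant. Lie group representations on polynomial rings. {\em Amer. J. Math.} {\bf 85} (1963), 327--404.

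\bibitem{MRW} S. Murai, B. Rhoades, and A. Wilson. A proof of the Fields Conjectures. arXiv:2505.24027.

\bibitem{RW} B. Rhoades and A. Wilson. The Hilbert series of the superspace coinvariant ring. {\em Forum Math. Pi} {\bf 12} (2024). arXiv:2301.09763.

\bibitem{SS} B. Sagan and J. Swanson. Stirling numbers for complex reflection groups. Preprint, 2024.

\bibitem{Smith} L. Smith. {\em Polynomial Invariants of Finite Groups.} A K Peters, 1995.

\bibitem{Solomon} L. Solomon. Invariants of finite reflection groups. {\em Nagoya Math. J.} {\bf 22} (1963), 57--64.

\bibitem{Steinberg} R. Steinberg. Differential equations invariant under finite reflection groups. {\em Trans. Amer. Math. Soc.} {\bf 112} (1964), 392--400.

\bibitem{SW} J. Swanson and N. Wallach. Harmonic differential forms for pseudo-reflection groups I. Semi-invariants. {\em J. Combin. Theory Ser. A} {\bf 182} (2021).

\end{thebibliography}

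\end{document}
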